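\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}

\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\LSym}{LSym}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\newcommand{\SCR}{\mathrm{SCR}}
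\newcommand{\Art}{\mathrm{Art}}
\newcommand{\Moduli}{\mathrm{Moduli}}
\newcommand{\LieAlgd}{\mathrm{LieAlgd}}
\newcommand{\Fol}{\mathrm{Fol}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\gal}{\mathfrak{gal}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{Purely Inseparable Galois Theory for Infinite Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Galois correspondence of Brantner and Waldron from finite to arbitrary purely inseparable field extensions, with no bound on the degree or the exponent. In finite exponent, three homotopical conditions single out the Galois objects. In general one needs a closedness condition in the style of Krull, and we prove that no intrinsic condition can replace it.
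\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
An algebraic extension of fields of characteristic $p$ consists of a separable extension followed by a purely inseparable one. On the separable side, Krull freed Galois theory from all finiteness assumptions: intermediate fields of a Galois extension correspond to closed subgroups, that is, to intersections of open subgroups. On the purely inseparable side, Brantner and Waldron \cite{BW} classified the intermediate fields of a \emph{finite} extension by partition Lie algebroids.

In Theorem \ref{main}, we remove the finiteness assumption from their correspondence. The result applies, for example, to the perfect closure of any field of characteristic $p$.

\subsection{Background}
Let $F/K$ be purely inseparable. We say that it has \emph{exponent at most $e$} if $F^{p^e}\subset K$, and \emph{finite exponent} if this holds for some $e$.

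An $F/K$-partition Lie algebroid is a complex $\g$ of $F$-vector spaces with an anchor map $\rho:\g\to L_{F/K}^\vee[1]$ and a derived Lie structure modelled on the partition Lie algebras of \cite{BM}. Here $L_{F/K}$ is the cotangent complex and $(-)^\vee$ is $F$-linear duality. Each simplicial commutative $K$-algebra $B$ over $F$ gives such an algebroid $\D(B)$, with underlying complex $L_{F/B}^\vee[1]$. For an intermediate field $E$, one writes $\gal(E)=\D(E)$.

\begin{theorem}[Brantner--Waldron \cite{BW}]\label{BWthm}
If $F/K$ is finite, then $\gal$ is a contravariant equivalence from the poset of intermediate fields to the $\infty$-category of $F/K$-partition Lie algebroids with the following properties:
\begin{itemize}
\item Injectivity: the map $\pi_1(\g)\to\Der_K(F)$ induced by $\rho$ is injective.
\item Vanishing: $\pi_k(\g)=0$ unless $k\in\{0,1\}$.
\item Balance: $\pi_0(\g)$ and $\pi_1(\g)$ have the same finite dimension.
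\end{itemize}
Its inverse is the Chevalley--Eilenberg functor $C^*$.
\end{theorem}

For infinite extensions, the known infinitesimal correspondences need a bound on the exponent. Jacobson's theorem in exponent one \cite{Jac44} was extended to infinite degree by Gerstenhaber \cite{Ger} and Ponomarenko \cite{Pon}; see also \cite{OS}. In finite exponent, Nakai, Kosaki and Ishibashi \cite{NKI} recover each intermediate field $E$ as the centre of the ring of $E$-linear differential operators on $F$. Mordeson and Vinograde \cite{MV72} proved that this works for all $E$ \emph{only} in finite exponent. Grabowski's power towers \cite{Gra} record the fields $EF^{p^n}$, so they too cannot separate all intermediate fields. The Jacobson--Bourbaki theorem \cite{Jac64} and Sweedler's predual form of it \cite{Swe} do apply very generally, but they use all endomorphisms of $F$, or the whole coring $F\otimes_KF$, rather than Lie-theoretic data.

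\begin{example}\label{perfect}
Let $F$ be the perfect closure of $K=\FF_p(x,y)$. Then $F$ has no nonzero derivations, and $EF^{p^n}=F$ for all $E$ and $n$. Theorem \ref{BWthm} also fails here, in two ways. The algebroid $\gal(E)$ is concentrated in degree $0$, so Balance fails whenever $E\neq F$. Moreover, $C^*(\gal(K))$ is not $K$, but a power series ring $F[[s,t]]$; see Section \ref{sec:optimal}.
\end{example}

\subsection{Techniques}
Brantner, Magidson and Nuiten \cite{BMN} have defined partition Lie algebroids without finiteness assumptions on $F/K$, and identified them with formal moduli problems. The proof of Theorem \ref{BWthm} rests on the Koszul duality $E\simeq C^*(\gal(E))$, which Example \ref{perfect} rules out. We show instead that Vanishing forces $C^*(\g)$ to be an ordinary reduced ring. Its elements which are purely inseparable over $K$ then form a field $F^{\g}$, and this is the correct fixed field.

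To decide which algebroids come from fields, we present them as quotients of formal discs by formal additive groups, both possibly of infinite dimension. We compute the invariants of these actions by descending through one Frobenius kernel at a time.

\subsection{Statement of Results}
The following notions take the place of the Krull topology.

\begin{definition}\label{closed}
An $F/K$-partition Lie algebroid is \emph{open} if it is equivalent to $\D(B)$, where $\pi_0(B)$ is local and $\dim_K\pi_*(B)<\infty$. In other words, $B$ is an Artinian thickening of a finite subextension. An algebroid is \emph{closed} if it is a cofiltered limit of open ones.
\end{definition}

The transition maps in this limit are not required to come from maps of algebras.

\begin{theorem}[Fundamental theorem for arbitrary extensions]\label{main}
Let $F/K$ be any purely inseparable field extension. Then $\gal$ is a contravariant equivalence from the poset of all intermediate fields
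\[K\subset E\subset F\]
to the $\infty$-category of closed $F/K$-partition Lie algebroids which satisfy Vanishing. Its inverse sends $\g$ to
\[F^{\g}=\{r\in C^*(\g)\mid r^{p^n}\in K\text{ for some }n\}.\]
\end{theorem}

Closed algebroids are regarded as a full subcategory, so morphisms are subject to no continuity condition. Combining the theorem with Krull's, we can describe all algebraic extensions of a field.

\begin{corollary}\label{normal}
Let $F/k$ be a normal algebraic extension in characteristic $p$, and let $K$ be the separable closure of $k$ in $F$. Then $E\mapsto(\Aut(F/E),\gal(EK))$ is a bijection from the intermediate fields of $F/k$ to the pairs consisting of a closed subgroup $H\subset\Aut(F/k)$ and an $H$-invariant equivalence class of closed $F/K$-partition Lie algebroids satisfying Vanishing.
\end{corollary}

The remaining results determine when closedness can be traded for homotopical conditions. First, the conditions of Theorem \ref{BWthm} have an exact meaning for every $F/K$.

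\begin{theorem}[Subfields of finite codegree]\label{cofinite}
Let $F/K$ be any purely inseparable extension. An $F/K$-partition Lie algebroid satisfies Injectivity, Vanishing and Balance if and only if it is equivalent to $\gal(E)$ with $[F:E]<\infty$. In this case $E=C^*(\g)$.
\end{theorem}

To reach the other intermediate fields, one has to remember that $L_{F/E}^\vee[1]$ is a dual, or equivalently remember its linearly compact topology (Remark \ref{topology}). We therefore also use \emph{foliations} in the sense of \cite{TV,Fu}. These are complete filtered derived $K$-algebras $A$ with $\gr A\simeq\LSym_F(L_A[-1])$, and they are the predual form of partition Lie algebroids, with $\g=L_A^\vee[1]$. The foliation attached to $E$ is denoted by $\Pi(E)$. Section \ref{sec:fol} gives the definitions.

\begin{theorem}[Finite exponent]\label{exponent}
Let $F/K$ have exponent at most $e$ and arbitrary degree. Then $\Pi$ is an equivalence from the poset of all intermediate fields to the $\infty$-category of $F/K$-foliations $A$ which satisfy Injectivity, Vanishing, and
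\begin{itemize}
\item Nondegeneracy: the connecting map $\pi_1(L_A)=H^0(\gr^1A)\to H^1(\Fil^2A)$ is injective.
\end{itemize}
The same holds with $\Fil^2A$ replaced by $\Fil^2A/\Fil^{p^e+1}A$. The finite extensions of $K$ correspond exactly to the foliations which satisfy Injectivity, Vanishing, and
\begin{itemize}
\item Index zero: $\pi_0(\fib(\rho))$ and $\pi_{-1}(\fib(\rho))$ have the same finite dimension.
\end{itemize}
\end{theorem}

One might hope for a description of this kind for every $F/K$. This is impossible.

\begin{theorem}[Optimality]\label{optimal}\
\begin{enumerate}
\item If a purely inseparable extension $F/K$ does not have finite exponent, then $\Pi(E)$ violates Nondegeneracy for some intermediate field $E$.
\item Let $F$ be the perfect closure of $K=\FF_p(x,y)$, and let $E=K(x^{1/p})$. Some autoequivalence of the $\infty$-category of $F/K$-partition Lie algebroids carries $\gal(E)$ to an algebroid $\g$ which does not come from any intermediate field. Moreover, the anchor maps $\gal(E)\to\gal(K)$ and $\g\to\gal(K)$ are equivalent as arrows of $F/\FF_p$-partition Lie algebroids. The same holds for foliations.
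\end{enumerate}
\end{theorem}

\section{Preliminaries}
All fields have characteristic $p>0$. In this section, $F/K$ is any field extension. We write $\SCR_{K//F}$ for the $\infty$-category of simplicial commutative $K$-algebras over $F$, and $H^i=\pi_{-i}$. For a set $I$, we write $F^{(I)}$ for the vector space with basis $I$ and $K[X_I]$ for the polynomial ring on variables $X_i$, $i\in I$.

\subsection{Cotangent complexes of fields}
\begin{lemma}\label{fields}
Let $E\subset E'$ be fields.
\begin{enumerate}
\item $L_{E'/E}$ is the complex $E'\otimes_E\Omega_{E/\FF_p}\to\Omega_{E'/\FF_p}$ in degrees $1$ and $0$. If $E'/E$ is finite, its two homotopy groups have the same finite dimension.
\item $\Omega_{E'/E}=0$ if and only if $E'=EE'^p$. If $E'/E$ has finite exponent, it is generated by any family whose differentials span $\Omega_{E'/E}$.
\item If $E'/E$ is purely inseparable and nontrivial, then $\pi_1(L_{E'/E})\neq0$.
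\item Let $E'/E$ be algebraic, and let $E[X_I]\to E'$ be a surjection with kernel $N$. Then $L_{E'/E[X_I]}\simeq N/N^2[1]$ and $\bigoplus_nN^n/N^{n+1}=\Sym_{E'}(N/N^2)$. If $I$ is finite, then $\dim N/N^2=|I|$.
\end{enumerate}
\end{lemma}
\begin{proof}
A field is a filtered colimit of smooth $\FF_p$-algebras, so its cotangent complex over $\FF_p$ is discrete. Together with Cartier's equality \cite[07E1]{Stacks}, this gives (1). The first claim in (2) is \cite[07P2]{Stacks}. For the second, $E'=E(x_I)E'^p$ implies $E'=E(x_I)E'^{p^n}$ for all $n$. In (3), choose $a\in(E\cap E'^p)\setminus E^p$. Then $da$ is nonzero in $\Omega_{E/\FF_p}$ and zero in $\Omega_{E'/\FF_p}$. In (4), if $I$ is finite then $N$ is generated by a regular sequence of length $|I|$. The general case follows by passing to the colimit over the finite subsets of $I$.
\end{proof}

\subsection{Partition Lie algebroids and formal moduli problems}
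Let $\Art_{K//F}\subset\SCR_{K//F}$ consist of those $A$ for which $\pi_0(A)$ is local Artinian, $\pi_0(A)\to F$ is onto, and $\pi_*(A)$ has finite length. We call a map surjective if it is so on $\pi_0$. A \emph{formal moduli problem} is a functor $\cX$ from $\Art_{K//F}$ to spaces which satisfies $\cX(F)\simeq*$ and preserves pullbacks along surjections. These form an $\infty$-category $\Moduli_{K//F}$, in which limits and filtered colimits are computed pointwise.

The tangent fibre of $\cX$ is a complex $T_\cX$ over $F$ with $\Omega^\infty(T_\cX[n])\simeq\cX(F\oplus F[n])$. For any $B\in\SCR_{K//F}$, the functor $\Spf(B)=\Map(B,-)$ is a formal moduli problem with tangent fibre $(F\otimes_BL_{B/K})^\vee$. Since $\Spf(F)$ is initial, we can set
\[\g_\cX=\cofib(L_{F/K}^\vee\to T_\cX).\]
We use the main theorem of \cite{BMN} for the $K$-scheme $\mathrm{Spec}(F)$, in the affine form explained in \cite[Section 1.1]{BMN}.

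\begin{theorem}[Brantner--Magidson--Nuiten]
The assignment $\cX\mapsto(\g_\cX\to L_{F/K}^\vee[1])$ lifts to an equivalence from $\Moduli_{K//F}$ to the $\infty$-category $\LieAlgd_{F/K}$ of $F/K$-partition Lie algebroids. For finite purely inseparable $F/K$, the latter is the $\infty$-category of \cite{BW}.
\end{theorem}

The algebroid $\D(B)$ is the one corresponding to $\Spf(B)$. We define
\[C^*(\g_\cX)=\cO(\cX)=\lim_{\Spf(A)\to\cX}A\ \in\ \SCR_{K//F},\]
where $A$ ranges over $\Art_{K//F}$. The functor $\cO$ turns pointwise colimits into limits, and
\begin{equation}\label{adj}
\Map(\g,\D(B))\simeq\Map_{\SCR_{K//F}}(B,C^*(\g)).
\end{equation}

\begin{lemma}\label{fmp}\
\begin{enumerate}
\item Let $\cY\to\cX$ be a map of formal moduli problems, and put $T=\fib(T_\cY\to T_\cX)\simeq\fib(\g_\cY\to\g_\cX)$. If $T=0$, the map is an equivalence. If $T$ is connective, then $\cY(A')\to\cY(A)\times_{\cX(A)}\cX(A')$ is surjective for each surjection $A'\to A$.
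\item Let $B\in\SCR_{K//F}$ be discrete, and let $b_1,\dots,b_d$ be a regular sequence in $\ker(B\to F)$. Then $\Spf(B)\simeq\colim_n\Spf(B/(b_1^n,\dots,b_d^n))$.
\item There is an equivalence $\Moduli_{K//F}\simeq(\Moduli_{\FF_p//F})_{/\Spf(K)}$. It is compatible with $\Spf$ and does not change the complex $\g_\cX$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every surjection in $\Art_{K//F}$ is a finite composite of pullbacks of the maps $F\to F\oplus F[n]$, $n\geq1$. This gives (1) by the usual induction, as in \cite[Section 1]{Lur}. For (2), put $\mathfrak a_n=(b_1^n,\dots,b_d^n)$. Then $F\otimes L_{(B/\mathfrak a_n)/B}$ is the vector space $\pi_0(F\otimes_B\mathfrak a_n)$ placed in degree $1$. The transition maps vanish, so (1) applies. For (3), note that $\Art_{K//F}\to\Art_{\FF_p//F}$ is the left fibration classified by $\Spf(K)$. The tangent fibre over $K$ is the fibre of the map from the tangent fibre over $\FF_p$ to $T_{\Spf(K)}$. Hence the cofibre of $T_{\Spf(F)}\to T_\cX$ is the same over both fields.
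\end{proof}

\subsection{Foliations}\label{sec:fol}
We use nonconnective derived commutative rings \cite{Rak}, with decreasing filtrations indexed by $n\geq0$. A complete filtered derived ring with discrete associated graded is the same as an ordinary ring which is complete for a multiplicative filtration by ideals.

\begin{definition}
An \emph{$F/K$-foliation} is a complete filtered derived $K$-algebra $A$, with an identification of $K$-algebras $\gr^0A\simeq F$, such that $\LSym_F(\gr^1A)\to\gr A$ is an equivalence. Its cotangent complex is $L_A=\gr^1A[1]$. We write $\Fol_{F/K}$ for the $\infty$-category of foliations.
\end{definition}

These are Fu's foliation-like algebras \cite{Fu}, an algebraic form of the infinitesimal foliations of To\"en and Vezzosi \cite{TV}. When $L_{F/K}$ is almost perfect, Fu shows that foliations with almost perfect $L_A$ are anti-equivalent to dually almost perfect partition Lie algebroids. This explains the relation between Theorems \ref{BWthm} and \ref{exponent}, but our proofs do not use it.

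The functor $A\mapsto(\Fil^0A\to\gr^0A)$ from complete filtered derived rings to arrows of derived rings has a left adjoint $(B\to C)\mapsto\Pi_{C/B}$, the Hodge-completed infinitesimal cohomology. There is a natural equivalence
\[\gr\Pi_{C/B}\simeq\LSym_C(L_{C/B}[-1]);\]
see \cite{Ant} and \cite[Section 2]{BMN}. For $B\in\SCR_{K//F}$, we put $\Pi(B)=\Pi_{F/B}$. With $C^*(A)=\tau_{\geq0}\Fil^0A$, we obtain
\begin{equation}\label{adjfol}
\Map_{\Fol_{F/K}}(\Pi(B),A)\simeq\Map_{\SCR_{K//F}}(B,C^*(A)).
\end{equation}
In particular $\Pi(K)$ is initial, so there is a map $L_{F/K}\to L_A$. Its shifted dual is the anchor $\rho:\g=L_A^\vee[1]\to L_{F/K}^\vee[1]$. Injectivity means that $\Omega_{F/K}\to\pi_0(L_A)$ is onto, and Vanishing means that $L_A$ lies in degrees $0$ and $1$.

\begin{remark}[Basic properties of foliations]\label{folfacts}\
\begin{enumerate}
\item A map of foliations is an equivalence if it is so on $\gr^1$.
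\item Let $E$ be an intermediate field with $F/E$ algebraic, and let $E[X_I]\to F$ be onto with kernel $N$. By Lemma \ref{fields}(4), the completion $E[X_I]^\wedge$ for the filtration by powers of $N$ is a foliation, and the map $\Pi(E[X_I])\to E[X_I]^\wedge$ is an equivalence.
\item Coproducts are given by $A\sqcup A'=A\,\widehat\otimes_{\Pi(K)}A'$. Indeed, $\gr$ and $\LSym$ preserve pushouts, so this is a foliation with cotangent complex $L_A\sqcup_{L_{F/K}}L_{A'}$. If $K[X_I]\to F$ sends $X_i$ to $x_i$, it follows that
\[L_{A\sqcup\Pi(K[X_I])}\simeq\cofib\big(F^{(I)}\xrightarrow{\ (dx_i)\ }L_A\big).\]
\end{enumerate}
\end{remark}

\section{The Fundamental Theorem}
\subsection{Rings of invariants}
We begin with a version of Schlessinger's hull \cite{Sch} in arbitrary dimension.

\begin{proposition}\label{hull}
Let $\cX\in\Moduli_{K//F}$ have connective $\g_\cX$, and let $J$ index a basis of $\pi_0(\g_\cX)$. There are compatible $K$-algebra structures on the rings $F[t_{J_0}]/(t_j^n)_{j\in J_0}$, for $J_0\subset J$ finite and $n\geq 1$, and a map
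\[\cZ=\colim_{J_0,n}\Spf\big(F[t_{J_0}]/(t_j^n)_{j\in J_0}\big)\longrightarrow\cX,\]
such that $\g_\cZ$ is discrete and $\pi_0(\g_\cZ)\to\pi_0(\g_\cX)$ is bijective. If $\g_\cX$ is discrete, this map is an equivalence.
\end{proposition}
\begin{proof}
By Lemma \ref{fmp}(3), we may work over $\FF_p$. The $K$-algebra structures then come from the composite $\cZ\to\cX\to\Spf(K)$. As $L_{F/\FF_p}^\vee$ is discrete, $T_\cX$ is connective and $\pi_0(T_\cX)\to\pi_0(\g_\cX)$ is onto. So $\cX$ preserves surjections by Lemma \ref{fmp}(1), and the basis lifts to points $v_j\in\cX(F[t_j]/t_j^2)$.

Call a nonempty set $S$ of monomials in the $t_j$ \emph{saturated} if it is closed under taking divisors. For finite saturated $S$, let $A_S$ be the quotient of $F[t_J]$ by all monomials outside $S$. For any saturated $S$, let $\cZ_S$ be the colimit of the $\Spf(A_{S_0})$ over the finite saturated $S_0\subset S$. Thus $\cZ$ corresponds to the set of all monomials.

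Well-order the monomials in a way that refines total degree. We construct compatible maps $\cZ_S\to\cX$ by transfinite induction on the nonempty initial segments $S$. We start with $\cZ_{\{1\}}=\Spf(F)$ and pass to the colimit at limit stages. Suppose that $\mu$ is the first monomial outside $S$, and let $D$ be its set of divisors. For finite saturated $S_0$ with $D\setminus\{\mu\}\subset S_0\subset S$, we have
\[A_{S_0\cup\{\mu\}}=A_{S_0}\times_{A_{D\setminus\{\mu\}}}A_D.\]
Applying $\cX$ and taking the limit over $S_0$ gives
\[\Map(\cZ_{S\cup\{\mu\}},\cX)\simeq\Map(\cZ_S,\cX)\times_{\cX(A_{D\setminus\{\mu\}})}\cX(A_D).\]
Since $\cX$ preserves surjections, our map extends to $\cZ_{S\cup\{\mu\}}$. When $\mu=t_j$, we use $v_j$ to extend it.

By Lemma \ref{fmp}(2), $\cZ\simeq\colim_{J_0}\Spf(F[t_{J_0}])$. So $\g_\cZ=F^{(J)}$, and its standard basis maps to the chosen basis of $\pi_0(\g_\cX)$. The last claim follows from Lemma \ref{fmp}(1).
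\end{proof}

\begin{proposition}\label{reduced}
If a partition Lie algebroid or a foliation satisfies Vanishing, then its image under $C^*$ is a discrete reduced ring.
\end{proposition}
\begin{proof}
First let $\g=\g_\cX$ be an algebroid, and choose $\cZ\to\cX$ as in Proposition \ref{hull}. The fibre of $\g_\cZ\to\g$ is $\pi_1(\g)$, placed in degree $0$. By Lemma \ref{fmp}(1), the map $\cZ(A)\to\cX(A)$ is surjective for all $A$. Hence $\cX$ is the pointwise realisation of the \v Cech nerve $\cZ_\bullet$, and $\cO(\cX)=\Tot\cO(\cZ_\bullet)$ in $\SCR_{K//F}$.

The complex $\g_{\cZ_n}$ is an extension of $\g_\cZ$ by $\pi_1(\g)^{\oplus n}$, so it is discrete. Proposition \ref{hull} now shows that $\cO(\cZ_n)$ is a cofiltered limit of power series rings over $F$. Discrete reduced rings are closed under limits in $\SCR_{K//F}$, so $\cO(\cX)$ is discrete and reduced.

Now let $A$ be a foliation, and write $\gr^1A\simeq V\oplus W[-1]$ with $V$ and $W$ discrete. We can compute $\LSym^n(W[-1])$ by applying $\Sym^n$ to the cosimplicial vector space attached to $W[-1]$, which is zero in degree $0$. For $n\geq1$, its cohomology therefore lies in positive degrees. Hence $\gr A$ is coconnective and $H^0(\gr A)=\Sym(V)$. By completeness, each $\Fil^nA$ is coconnective, and the groups $H^0(\Fil^nA)$ form a separated multiplicative filtration of $C^*(A)=H^0(\Fil^0A)$. Its associated graded embeds into $\Sym(V)$, so $C^*(A)$ is a domain.
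\end{proof}

\subsection{Fixed fields}\label{sec:fixed}
From now on, $F/K$ is purely inseparable. The arguments of this subsection apply to both $\LieAlgd_{F/K}$ and $\Fol_{F/K}^{\mathrm{op}}$. In the second case, read $\Pi$ for $\D$ and $\gal$, and \eqref{adjfol} for \eqref{adj}.

Let $\g$ satisfy Vanishing, and let $F^\g\subset C^*(\g)$ be the subring defined in Theorem \ref{main}. If $r\neq0$ and $r^{p^n}\in K$, then $r^{p^n}\neq0$ by Proposition \ref{reduced}, so $r$ is invertible in $F^\g$. Hence $F^\g$ is a field, and the map $C^*(\g)\to F$ identifies it with an intermediate field.

\begin{lemma}\label{maps}
Let $\g$ satisfy Vanishing. Let $B$ be an intermediate field, or an algebra as in Definition \ref{closed}. Then $\Map(\g,\D(B))$ is contractible if the image of $\pi_0(B)\to F$ lies in $F^\g$, and empty otherwise.
\end{lemma}
\begin{proof}
By \eqref{adj} and Proposition \ref{reduced}, this space is the set of $K$-algebra maps $\pi_0(B)\to C^*(\g)$ over $F$. The kernel of $\pi_0(B)\to F$ is nilpotent and $F/K$ is purely inseparable. So for each $b\in\pi_0(B)$, some $b^{p^n}$ lies in $K$. Every such map therefore lands in $F^\g$, which injects into $F$.
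\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $E$ be an intermediate field. Then $\gal(E)$ satisfies Vanishing by Lemma \ref{fields}(1). It is closed, since $E$ is the filtered union of its finite subextensions and $\D$ turns colimits into limits by \eqref{adj}.

We claim that $E'=F^{\gal(E)}$ equals $E$. Applying Lemma \ref{maps} to identity maps, we find $E\subset E'\subset F^{\gal(E')}$. The same lemma then shows that all four mapping spaces between $\gal(E)$ and $\gal(E')$ are contractible. So the inclusion $E\subset E'$ induces an equivalence $\gal(E')\to\gal(E)$. Thus $L_{F/E}\to L_{F/E'}$ is an equivalence and $L_{E'/E}=0$. Lemma \ref{fields}(3) gives $E=E'$.

Consequently, $\Map(\gal(E_1),\gal(E_2))$ is contractible if $E_2\subset E_1$, and empty otherwise. This proves that $\gal$ is fully faithful.

Finally, let $\g=\lim_\alpha\D(B_\alpha)$ be closed and satisfy Vanishing, and put $E=F^\g$. As $\g$ maps to $\D(B_\alpha)$, the image of $\pi_0(B_\alpha)$ in $F$ lies in $F^\g=E=F^{\gal(E)}$. By Lemma \ref{maps}, the spaces $\Map(\g,\g)$ and $\Map(\gal(E),\g)$ are limits of contractible spaces, hence contractible. The spaces $\Map(\g,\gal(E))$ and $\Map(\gal(E),\gal(E))$ are contractible by the same lemma. Therefore $\g\simeq\gal(E)$.
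\end{proof}

\begin{proof}[Proof of Corollary \ref{normal}]
The group $\Aut(F/k)=\Gal(K/k)$ acts on equivalence classes of algebroids by transport of structure, compatibly with $\gal$. By Theorem \ref{main}, the pairs in the statement are therefore the pairs $(H,E')$ with $K\subset E'\subset F$ stable under $H$.

For any $E$, the extension $EK/E$ is Galois with group $\Aut(F/E)$, so $E$ is recovered from its pair. Conversely, given $(H,E')$, the profinite group $H$ acts faithfully on $E'$ with open stabilisers. So $E'$ is Galois over $E=E'^H$ with group $H$. Only the identity of $H$ fixes $EK$, whence $EK=E'$ and $\Aut(F/E)=H$.
\end{proof}

\section{Formal Flows}
This section contains the commutative algebra behind Theorems \ref{cofinite} and \ref{exponent}. All rings in it are ordinary $\FF_p$-algebras.

\subsection{Flows on adic rings}
We call a complete filtered ring $U=\Fil^0U$ \emph{adic} if $k=\gr^0U$ is a field and $\gr U$ is generated over $k$ by $\gr^1U$. The space $\gr^1U$ may have infinite dimension. An adic ring is local with maximal ideal $\m=\Fil^1U$, and $\Fil^nU$ is the closure of $\m^n$. Hence a continuous local homomorphism of adic rings is filtered.

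Let $U[[\tau_I]]$ be the completion of $U[\tau_I]$, where each $\tau_i$ has filtration $1$. Its elements are the series $\sum_\alpha u_\alpha\tau^\alpha$ such that, for each $n$, all but finitely many $\alpha$ satisfy $u_\alpha\in\Fil^{n-|\alpha|}U$. Here $\Fil^mU=U$ for $m\leq0$. A filtered map from $U[[\tau_I]]$ to a complete filtered ring $T$ consists of a filtered map $U\to T$ and an arbitrary element of $(\Fil^1T)^I$.

\begin{definition}
A \emph{flow} on an adic ring $U$ is a filtered ring homomorphism
\[\theta:U\to U[[\tau_I]],\qquad\theta(u)=\sum_\alpha\theta_\alpha(u)\tau^\alpha,\]
with $\theta_0=\mathrm{id}$ and $\theta_\alpha\theta_\beta=\binom{\alpha+\beta}{\alpha}\theta_{\alpha+\beta}$. Its ring of invariants is $R=U^\theta=\{u\mid\theta(u)=u\}$. \emph{Coordinates} for $\theta$ are elements $\xi_i\in U$, $i\in I$, with $\theta(\xi_i)=\xi_i+\tau_i$. They have \emph{height at most $e$} if $\xi_i^{p^e}\in R+\m$ for all $i$.
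\end{definition}

The coefficients $\partial_i$ of the $\tau_i$ are commuting continuous derivations with $\partial_i^p=0$ and $\partial_i\xi_j=\delta_{ij}$. For fixed $u$ and $n$, almost all $\partial_iu$ lie in $\Fil^nU$. The ring $R$ is local with maximal ideal $\m_R=R\cap\m$.

We will need the following elementary form of Cartier descent.

\begin{lemma}\label{cartier}
Let $M$ be an $\FF_p[X_I]$-module with commuting additive operators $\partial_i$ such that $\partial_i^p=0$ and $[\partial_i,X_j]=\delta_{ij}$. Assume that each element is killed by almost all $\partial_i$, and put $M^\partial=\bigcap_i\ker\partial_i$. Then each element of $M$ is uniquely a finite sum $\sum X^\alpha m_\alpha$, with $m_\alpha\in M^\partial$ and all $\alpha_i<p$. In particular, $M\mapsto M^\partial$ is exact.
\end{lemma}
\begin{proof}
Suppose there is one variable. If $\partial^{a+1}m=0$ with $a<p$, then $m-X^a\partial^am/a!$ is killed by $\partial^a$. This gives existence by induction on $a$. Uniqueness follows by applying $\partial^a$ to a relation with top term $X^am_a$. The case of finite $I$ follows by induction. In general, apply the finite case to the subgroups $\bigcap_{i\notin I_0}\ker\partial_i$, for $I_0\subset I$ finite, which exhaust $M$.
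\end{proof}

\subsection{Invariants of flows}
The coordinates $\xi_i$ are usually units, so one cannot produce invariants by substituting $\tau_i=-\xi_i$. There are nevertheless enough invariants when the height is bounded.

\begin{proposition}\label{dense}
Let $\theta$ be a flow on an adic ring $U$, with coordinates of height at most $e$. Then $R[\xi_I]$ is dense in $U$.
\end{proposition}
\begin{proof}
We use induction on $e$.

\emph{Step 1: we may assume that all $\partial_i$ preserve $\m$.} The map
\[\delta:\m\to k^{(I)},\qquad u\mapsto(\partial_iu\bmod\m)_i,\]
is $U$-linear. Choose a partition $I=I'\sqcup I''$ such that $k^{(I')}$ is a complement to the image of $\delta$. For $j\in I''$, we can then choose $z_j\in\m$ with $\partial_iz_j\equiv\delta_{ij}$ modulo $\m$ for all $i\in I''$. Let $\theta'$ and $\theta''$ be the flows obtained from $\theta$ by keeping only the variables in $I'$ and $I''$, respectively.

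Let $T$ be a complete filtered ring. The additive group $(\Fil^1T)^{I''}$ acts on the set of filtered maps $y:U\to T$ by $(c\cdot y)(u)=\sum_\alpha y(\theta''_\alpha u)c^\alpha$. We have
\[(c\cdot y)(z_j)=y(z_j)+c_j+r_j(c),\qquad r_j(c)=\sum_{i\in I''}y(\partial_iz_j-\delta_{ij})c_i+\sum_{|\alpha|\geq2}y(\theta''_\alpha z_j)c^\alpha.\]
If $c\equiv c'$ modulo $\Fil^nT$, then $r_j(c)\equiv r_j(c')$ modulo $\Fil^{n+1}T$ for all $j$. By successive approximation, there is a unique $c$ such that $c\cdot y$ kills all $z_j$.

Let $\bar U$ be the quotient of $U$ by the closure of the ideal $(z_j)_{j\in I''}$. It is an adic ring. We have shown that each $y$ is uniquely of the form $c\cdot\bar y$, where $\bar y$ factors through $\bar U$. By Yoneda's lemma, there is a filtered isomorphism
\[U\cong\bar U[[\sigma_{I''}]]\]
under which $\theta''$ is the translation $\sigma_j\mapsto\sigma_j+\tau_j$. In particular $U'=U^{\theta''}$ is identified with $\bar U$, and so is adic for the induced filtration. For $j\in I''$ we have $\xi_j-\sigma_j\in U'$. Hence $U'[\xi_{I''}]=U'[\sigma_{I''}]$ is dense in $U$.

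Since the $\theta_\alpha$ commute, $\theta'$ restricts to a flow on $U'$. Its ring of invariants is $R$, and the $\xi_i$ with $i\in I'$ are coordinates of height at most $e$. For $u\in\m\cap U'$, the vector $\delta(u)$ lies in $k^{(I')}$ and in the image of $\delta$, so it vanishes. It suffices to treat $(U',\theta')$, which completes the reduction.

If $e=0$, write $\xi_i=r+u$ with $r\in R$ and $u\in\m$. Then $\partial_iu=1$, which is now impossible. So $I$ is empty and $R=U$. We may therefore assume that $e\geq1$.

\emph{Step 2: descent through the Frobenius kernel.} The $\partial_i$ preserve $\m^n$, and hence its closure $\Fil^nU$. Lemma \ref{cartier} applies to the modules $\Fil^mU/\Fil^nU$, with $X_i$ acting by $\xi_i$. It shows that the tower $(U/\Fil^nU)^\partial$, whose limit is $U^\partial$, has surjective transition maps. It also shows that $U^\partial[\xi_I]$ is dense in $U$, and that for the induced filtration
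\[\gr(U^\partial)=(\gr U)^\partial,\qquad\gr U=k\otimes_{k^\partial}\gr(U^\partial).\]
As $k^\partial$ is a field, the second equation implies that $U^\partial$ is adic.

The operators $\theta_\alpha$ preserve $U^\partial$. If $p\nmid\alpha_i$ for some $i$, then $\theta_\alpha$ kills $U^\partial$, because $\alpha_i\theta_\alpha=\theta_{\alpha-\epsilon_i}\partial_i$ for the $i$th unit vector $\epsilon_i$. Therefore
\[\tilde\theta(u)=\sum_\beta\theta_{p\beta}(u)\tau^\beta\]
is multiplicative on $U^\partial$. For each $n$, we have $\theta_{p\beta}(u)\in\Fil^{p(n-|\beta|)}U\subset\Fil^{n-|\beta|}U$ for almost all $\beta$, and for all $\beta$ if $u\in\Fil^{pn}U$. So $\tilde\theta$ is a continuous local homomorphism $U^\partial\to U^\partial[[\tau_I]]$, and hence filtered. It is a flow, since $\binom{p\alpha+p\beta}{p\alpha}\equiv\binom{\alpha+\beta}{\alpha}$ modulo $p$.

The invariants of $\tilde\theta$ are again $R$, and the $\xi_i^p$ are coordinates of height at most $e-1$. By induction, they generate a dense $R$-subalgebra of $U^\partial$. Hence $R[\xi_I]$ is dense in $U$.
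\end{proof}

The next estimate is uniform in the number of variables.

\begin{lemma}\label{order}
Let $k=E(x_I)$ be a field extension of $E$ of exponent at most $e$. Let $E[X_I]^\wedge$ be the completion at the kernel $N$ of $X_i\mapsto x_i$. If $f\in E[X_I]^\wedge$ does not lie in $\Fil^{n+1}$, then $f(x+\tau)\in k[[\tau_I]]$ does not lie in $\Fil^{np^e+1}$.
\end{lemma}
\begin{proof}
After changing $f$ by an element of $\Fil^{np^e+1}$, we may assume that it is a polynomial. Let $\mathfrak n=(X_i-x_i)_{i\in I}\subset k[X_I]$. The ring homomorphism $g\mapsto g^{p^e}$ sends $k[X_I]$ into $E[X_I]$ and $\mathfrak n$ into $N$. So $f\in\mathfrak n^{np^e+1}$ implies $f^{p^e}\in N^{np^e+1}$. The associated graded ring of $N$ is a domain by Lemma \ref{fields}(4), so this forces $f\in N^{n+1}$.
\end{proof}

\begin{theorem}\label{straight}
Let $\theta$ be a flow on an adic ring $U$, with coordinates $\xi_i$ of height at most $e$. Put $E=R/\m_R$, and let $x_i\in k$ be the residue of $\xi_i$. Then $k=E(x_I)$, and $X_i\mapsto\xi_i$ defines an isomorphism of filtered rings
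\[E[X_I]^\wedge\xrightarrow{\ \cong\ }U/\overline{\m_RU}.\]
\end{theorem}
\begin{proof}
By Proposition \ref{dense}, the map $E[X_I]\to U/\overline{\m_RU}$ has dense image. So $k=E(x_I)$, which has exponent at most $e$ over $E$. Density also shows that the displayed map is onto on $\gr^1$. It is then onto on all of $\gr$, and by completeness on each $\Fil^n$.

Reducing the coefficients of $\theta$ modulo $\m$ gives a filtered map $U\to k[[\tau_I]]$. It kills $\m_R$, so it factors through $U/\overline{\m_RU}$. The composite $E[X_I]^\wedge\to k[[\tau_I]]$ is $f\mapsto f(x+\tau)$, which is injective by Lemma \ref{order}. Hence the displayed map is injective as well.
\end{proof}

\section{The Essential Image}
\subsection{Extensions of finite exponent}
We first present foliations by flows.

\begin{proposition}\label{present}
Let $A$ be a foliation satisfying Injectivity and Vanishing. Choose $x_i\in F$, $i\in I$, whose differentials map to a basis of $\pi_0(L_A)$. Let $P=K[X_I]$ map to $F$ by $X_i\mapsto x_i$, and put $U=A\sqcup\Pi(P)$.

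Then $U$ is an adic ring with $\gr U=\Sym_F(\pi_1L_A)$. It carries a flow $\theta$ with the images $\xi_i$ of the $X_i$ as coordinates. For $0\leq m<n\leq\infty$, with the convention $\Fil^\infty=0$, we have
\begin{equation}\label{H0}
H^0(\Fil^mA/\Fil^nA)=\{u\in\Fil^mU/\Fil^nU\mid\theta(u)\equiv u\bmod\Fil^n\}.
\end{equation}
\end{proposition}
\begin{proof}
Remark \ref{folfacts}(3) gives $\gr^1U=\pi_1(L_A)$, which proves the first claim. The \v Cech conerve of $A\to U$ is $U_\bullet=A\sqcup\Pi(P^{\otimes(\bullet+1)})$. Let $\iota_0,\dots,\iota_r:U\to U_r$ be the structure maps. We can write $P^{\otimes(r+1)}$ as a polynomial ring over the first factor $P$, on the differences of consecutive copies of the $X_i$. These differences map to zero in $F$. By \eqref{adjfol}, $U_r$ is therefore obtained from $U$ by freely adjoining them in filtration $1$. In particular,
\[U_1=U[[\tau_I]],\qquad U_2=U[[\tau_I,\tau'_I]],\qquad\tau=\iota_1\xi-\iota_0\xi,\quad\tau'=\iota_2\xi-\iota_1\xi.\]

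Put $\theta=\iota_1:U\to U_1$. Then $\theta(\xi_i)=\xi_i+\tau_i$, and the codegeneracy shows that $\theta_0=\mathrm{id}$. In $U_2$, we have $\iota_b(u)=\sum_\alpha\iota_a(\theta_\alpha u)(\iota_b\xi-\iota_a\xi)^\alpha$ for $a<b$. Computing $\iota_2(u)$ in two ways gives
\[\sum_\gamma\theta_\gamma(u)(\tau+\tau')^\gamma=\sum_{\alpha,\beta}\theta_\alpha\theta_\beta(u)\,\tau^\alpha\tau'^\beta.\]
So $\theta$ is a flow.

As the $U_r$ are ordinary complete filtered rings, \eqref{H0} will follow once we know that $A\simeq\Tot(U_\bullet)$. By completeness, this can be checked on $\gr$. The fibre $M$ of $\gr A\to\gr U$ lies in weights $\geq1$. The fibre of $\gr A\to\Tot_r(\gr U_\bullet)$ is the $(r+1)$-fold tensor power of $M$ over $\gr A$, by \cite[Proposition 2.14]{MNN}. It lies in weights $\geq r+1$, so the tower converges to $\gr A$ in each weight.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exponent}]
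The functor $\Pi$ is fully faithful on intermediate fields by Section \ref{sec:fixed}. For a foliation $A$ satisfying Injectivity and Vanishing, we use the notation of Proposition \ref{present}, and put $R=U^\theta=C^*(A)$. By \eqref{H0} and the long exact sequence, Nondegeneracy says that $\m_R\subset\Fil^2U$. Its truncated form says that every $u\in\m$ with $\theta(u)\equiv u$ modulo $\Fil^{p^e+1}$ lies in $\Fil^2U$. The truncated form is thus the stronger of the two.

\emph{Fields satisfy the conditions.} Let $A=\Pi(E)$. Injectivity is clear, and Vanishing is Lemma \ref{fields}(1). By Lemma \ref{fields}(2) we have $F=E(x_I)$, so $U=\Pi(E[X_I])=E[X_I]^\wedge$. The flow is $f(X)\mapsto f(X+\tau)$. If $f\in\m$ and $\theta(f)\equiv f$ modulo $\Fil^{p^e+1}$, then $f(x+\tau)\in\Fil^{p^e+1}F[[\tau_I]]$. Lemma \ref{order} gives $f\in\Fil^2U$, as required. If $E/K$ is finite, then $\fib(\rho)=(F\otimes_EL_{E/K})^\vee$ satisfies Index zero by Lemma \ref{fields}(1).

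\emph{A criterion.} Conversely, let $A$ satisfy Injectivity and Vanishing. Since $x_i^{p^e}\in K\subset R$, the coordinates have height at most $e$. Theorem \ref{straight} gives an intermediate field $E=R/\m_R$ with $F=E(x_I)$, and a filtered $K[X_I]$-algebra map
\[q:U\to E[X_I]^\wedge\]
which has kernel $\overline{\m_RU}$ and is onto on each $\Fil^n$. Let $W$ be the kernel of $\gr^1q$. It is the subspace of $\gr^1U$ spanned by the image of $\m_R$.

We claim that $W=0$ implies $A\simeq\Pi(E)$. The source and target of $q$ both have symmetric algebras as their associated graded rings. So if $W=0$, then $q$ is an isomorphism, $\m_R=0$ and $C^*(A)=E$. By \eqref{adjfol}, we obtain a map $\Pi(E)\to A$. Its coproduct with $\Pi(P)$ is $q^{-1}$. By Remark \ref{folfacts}(3), the map $L_{F/E}\to L_A$ has the same cofibre as the map induced by $q^{-1}$ on cotangent complexes. It is therefore an equivalence, and the claim follows.

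\emph{The conditions imply $W=0$.} For Nondegeneracy this is immediate. Assume Index zero instead, and let $C$ be the cofibre of $L_{F/K}\to L_A$, so that $\fib(\rho)=C^\vee[1]$. Consider the maps
\[L_{F/K[X_I]}\longrightarrow L_U\xrightarrow{\ q\ }L_{F/E[X_I]}.\]
The first has cofibre $C$, the second has cofibre $W[2]$, and their composite has cofibre $F\otimes_EL_{E/K}[1]$. We obtain an exact sequence
\[0\to\pi_2(C)\to F\otimes_E\pi_1(L_{E/K})\to W\to\pi_1(C)\to F\otimes_E\Omega_{E/K}\to0.\]
As $\pi_1(C)$ has finite dimension, so does $\Omega_{E/K}$. Thus $E/K$ is finite by Lemma \ref{fields}(2). Lemma \ref{fields}(1) now gives $\dim W=\dim\pi_1(C)-\dim\pi_2(C)=0$.
\end{proof}

\subsection{Subfields of finite codegree}
Finitely many elements of $F$ always have bounded exponent over $K$. For algebroids of finite dimension, the same method therefore works for every $F/K$.

\begin{proof}[Proof of Theorem \ref{cofinite}]
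If $F/E$ is finite, then $\gal(E)$ satisfies the three conditions by Lemma \ref{fields}(1) and the inclusion $\Der_E(F)\subset\Der_K(F)$.

Conversely, let $\g=\g_\cX$ satisfy them, and let $d$ be the common dimension of $\pi_0(\g)$ and $\pi_1(\g)$. By Injectivity, there are $x_1,\dots,x_d\in F$ such that evaluation at these elements is an isomorphism $\pi_1(\g)\to F^d$. Let $I=\{1,\dots,d\}$, let $P=K[X_I]$ map to $F$ by $X_i\mapsto x_i$, and put $\cY=\cX\times\Spf(P)$. Then
\[\g_\cY=\fib(\g\to F^d[1])=\pi_0(\g)\]
is discrete. By Proposition \ref{hull} and Lemma \ref{fmp}(2), $\cY\simeq\Spf(U)$, where $U=\cO(\cY)$ is isomorphic as a ring to $F[[t_1,\dots,t_d]]$.

The fibre of $T_\cY\to T_\cX$ is $F^d$. So $\cY\to\cX$ is pointwise surjective, and $\cO(\cX)=\Tot\cO(\cY_\bullet)$ for its \v Cech nerve $\cY_\bullet=\cX\times\Spf(P^{\otimes(\bullet+1)})$. As before, $\cY_1=\Spf(U[\tau_I])$ and $\cY_2=\Spf(U[\tau_I,\tau'_I])$, and similarly in higher degrees. Lemma \ref{fmp}(2) gives $\cO(\cY_1)=U[[\tau_I]]$ and $\cO(\cY_2)=U[[\tau_I,\tau'_I]]$. The structure maps are local homomorphisms of complete Noetherian local rings, so they are filtered. The computation in the proof of Proposition \ref{present} gives a flow on $U$ with coordinates $\xi_1,\dots,\xi_d$ and invariants $R=\cO(\cX)$.

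Choose $e$ such that all $x_i^{p^e}$ lie in $K$. The coordinates then have height at most $e$. By Theorem \ref{straight}, $F=E(x_1,\dots,x_d)$ is finite over $E=R/\m_R$, and $U/\m_RU\cong E[X_I]^\wedge$. This ring has dimension $d$, and $U$ is a domain of dimension $d$. Hence $\m_R=0$, so $C^*(\g)=E$ and $U=E[X_I]^\wedge$.

We obtain a map $\cX\to\Spf(E)$. Its product with $\Spf(P)$ is the map $\Spf(E[X_I]^\wedge)\to\Spf(E[X_I])$, which is an equivalence by Lemma \ref{fmp}(2). Tangent fibres preserve products, so $\cX\to\Spf(E)$ is an equivalence as well.
\end{proof}

\begin{remark}\label{topology}
The passage to foliations in Theorem \ref{exponent} is needed even in exponent one. Let $F=\FF_p(x_1,x_2,\dots)$, $K=F^p$ and $E_n=K(x_i\mid i>n)$. The algebroid $\g=\colim_n\gal(E_n)$ satisfies Injectivity and Vanishing. By Theorem \ref{cofinite}, its ring of invariants is the field $\bigcap_nE_n=K$. But $\pi_1(\g)=\bigoplus_iF\,\partial/\partial x_i$ is a proper subspace of $\Der_K(F)$, so $\g$ does not come from a field.
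\end{remark}

\subsection{Unbounded exponent}\label{sec:optimal}
The following lemma belongs to the circle of ideas of \cite{MV71,MV72}. We include a proof.

\begin{lemma}\label{relperf}
If $F/K$ does not have finite exponent, there are intermediate fields $E\subsetneq E'$ with $E'=EE'^p$.
\end{lemma}
\begin{proof}
After shrinking $F$, we may assume that $F=K(f_1,f_2,\dots)$. If $EF^{p^m}=EF^{p^{m+1}}$ for some finite subextension $E$ and some $m\geq0$, we can take $E'=EF^{p^m}$. So assume that this never happens, and fix $z\in F\setminus KF^p$. We construct finite subextensions $K=E_0\subset E_1\subset\cdots$ such that $f_1,\dots,f_n\in E_nF^p$, and $z\notin E_nF^{p^m}$ for all large $m$.

Given $E_n$, choose $m\geq1$ such that $f_{n+1}^{p^{m-1}}\in K$ and $z\notin M=E_nF^{p^{m+1}}$. Our assumption, applied to $E_n(z)$, gives $h\in F$ with $h^{p^m}\notin M(z)$. The element $w=f_{n+1}+h^p$ satisfies $w^{p^m}\in M$ and $w^{p^{m-1}}\notin M(z)$. The fields between $M$ and $M(w)$ are the $M(w^{p^j})$, and all of them except $M$ contain $w^{p^{m-1}}$. Hence $z\notin M(w)$, and we can put $E_{n+1}=E_n(w)$.

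The union $E$ of the $E_n$ does not contain $z$, and $EF^p=F$. We take $E'=F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
(1) Choose $E\subsetneq E'$ as in Lemma \ref{relperf}. By Lemma \ref{fields}, $L_{E'/E}=V[1]$ for a nonzero vector space $V$. So $\Pi_{E'/E}$ is an ordinary complete filtered ring, and each class in $V=\gr^1\Pi_{E'/E}$ lifts to $H^0(\Fil^1\Pi_{E'/E})$. The natural map $\Pi_{E'/E}\to\Pi_{F/E}$ induces a map $V\to\pi_1(L_{F/E})$, which is injective because $\pi_2(L_{F/E'})=0$. Its image is killed by the connecting map, so Nondegeneracy fails for $\Pi(E)$.

(2) Let $S=F[s,t]_{(s,t)}$ and $B=F[u,t]_{(u,t)}$, with their residue maps to $F$. Define ring homomorphisms over $F$ by
\[\begin{aligned}
\iota&:K\to S,&x&\mapsto x+s,&y&\mapsto y+t,\\
\iota'&:E\to B,&x^{1/p}&\mapsto x^{1/p}+u,&y&\mapsto y+t.
\end{aligned}\]
As $F$ is perfect, $F\otimes_SL_{S/\FF_p}$ has basis $ds,dt$, and these are the images of $dx,dy$. So $\iota$ induces an equivalence $\D(S)\simeq\gal(K)$. In the same way, $\iota'$ induces $\D(B)\simeq\gal(E)$. The $F$-algebra map $\phi:S\to B$ with $s\mapsto u^p$ and $t\mapsto t$ satisfies $\phi\iota=\iota'|_K$. Thus $\D(\phi)$ is the anchor map of $\gal(E)$. Lemma \ref{fmp}(2) gives $C^*(\D(S))=F[[s,t]]$ and $C^*(\D(B))=F[[u,t]]$.

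Let $\sigma$ be the $F$-automorphism of $S$ with $s\mapsto s+t^{p+1}$ and $t\mapsto t$. It induces an automorphism of $\gal(K)$ as an $F/\FF_p$-partition Lie algebroid. By Lemma \ref{fmp}(3), composition with this automorphism is an autoequivalence of $\LieAlgd_{F/K}$. It carries $\gal(E)$ to $\g=\D(B)$, where $B$ is now a $K$-algebra through
\[\psi=\phi\sigma\iota,\qquad\psi(x)=x+u^p+t^{p+1},\qquad\psi(y)=y+t.\]
The two anchor maps differ by an automorphism of their target, so they are equivalent as arrows of $F/\FF_p$-partition Lie algebroids.

Suppose that $a\in K$ and that $\psi(a)$ is a $p$th power in $C^*(\g)=F[[u,t]]$. Applying $\partial/\partial t$ gives
\[\psi\Big(\frac{\partial a}{\partial x}\Big)t^p+\psi\Big(\frac{\partial a}{\partial y}\Big)=0.\]
Reduction modulo $(u,t)$ shows that $\partial a/\partial y=0$, and then also $\partial a/\partial x=0$. So $a\in K^p$, and it follows that $F^\g=K$. If $\g$ came from a field, Theorem \ref{main} would give $\g\simeq\gal(K)$, and the anchor of $\g$ would be an equivalence. The anchor of $\gal(E)$ would then be one too, contradicting $E\neq K$.

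For foliations, \eqref{adjfol} gives $\Fol_{F/K}\simeq(\Fol_{F/\FF_p})_{\Pi(K)/}$, and Remark \ref{folfacts}(1) gives $\Pi(B)=F[[u,t]]$. The same argument applies.
\end{proof}

\end{document}
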